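\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,amsfonts,lmodern,hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Intertwinings by duality]{Intertwinings by duality and Brascamp-Lieb type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the intertwining theorem of Arnaudon, Bonnefont and Joulin \cite{ABJ} for weighted gradients and diffusion semigroups. A duality argument replaces the uniqueness theory for parabolic systems, and it needs no condition on the smooth invertible weight or on the Hessian of the potential. We also give brief proofs of the associated Brascamp-Lieb type inequalities.
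\end{abstract}

\section{Introduction}
\label{sect:intro}

The aim of this note is to simplify the proof of the intertwining relation
\begin{equation}
\label{eq:main}
A \, \nabla P_t f = Q_{t,A}^{M_A} (A \, \nabla f),
\end{equation}
which is the main result of Arnaudon, Bonnefont and Joulin \cite[Theorem 2.2]{ABJ}. Here $(P_t)_{t\geq 0}$ is the semigroup of the diffusion operator
$$
Lf := \Delta f - (\nabla V)^T \, \nabla f
$$
on $\R^d$, the weight $A$ is a smooth field of invertible matrices, and $(Q_{t,A}^{M_A})_{t\geq 0}$ is the semigroup of a Schr\"odinger operator on vector fields with zero-order term $M_A$. In \cite{ABJ} the relation is obtained when the Hessian $\nabla\nabla V$ is bounded from below and the matrix $A^{-1} M_A A$ is symmetric and bounded from below. It was extended to manifolds and to more general weights by Huguet \cite{huguet}, and its spectral consequences were pursued in \cite{bj2}.

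For the generators, such a relation is a matter of computation. The work lies in passing to the semigroups, and we know of three ways to do it. The first one, taken in \cite{ABJ}, shows that both sides solve the same parabolic system, and then proves a uniqueness theorem for this system. The second one, classical for $A=I$, identifies the generator on $1$-forms with the Hodge Laplacian $dd^*+d^*d$ built from closed operators, and then compares $T^*T$ with $TT^*$ for a closed operator $T$; see \cite{johnsen,dt,dg}. The third one differentiates a stochastic flow, for instance under a lower curvature bound as in \cite[Propositions 3.2 and 4.3]{huguet}. In each case some analysis has to be carried out on vector fields: an energy estimate, a description of domains, or a control of the derivative flow.

Our approach is to prove the adjoint relation instead. We apply the resolvent on vector fields to a test field and take the divergence of the result. This is a \emph{function}. It is square integrable by one integration by parts, and it solves the resolvent equation of $L$, so that it is determined by the very definition of $(P_t)_{t\geq 0}$. The argument uses no uniqueness theorem for systems, no regularity of $P_t f$ and no estimate on $\nabla P_t f$. Nor does it use any of the assumptions on $\nabla\nabla V$ and $M_A$ recalled above.

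The ingredients are not new. The unitary equivalence which removes the weight is explicit in \cite[Section 4]{huguet}, and the factorization in Lemma \ref{lem:fact} is the usual one for the Witten Laplacian \cite{helffer,johnsen}. Shigekawa \cite{shigekawa} studied in the abstract the equivalence between intertwinings of generators, resolvents and semigroups, and Gigli \cite{gigli} intertwines the heat flows on non-smooth spaces after defining the Hodge Laplacian by closing a quadratic form. The unweighted formula is also known to hold without curvature bounds, so what we offer is the shortcut in the proof rather than the generality of the statement.

The note is organized as follows. Section \ref{sect:intert} contains the whole proof of \eqref{eq:main}, stated as Theorem \ref{theo:intert}. The other sections are complements. In Sections \ref{sect:BL} and \ref{sect:asym} we recover the generalized and the asymmetric Brascamp-Lieb inequalities of \cite{ABJ}, the latter without its non-explosion assumption. Section \ref{sect:ex} gives an example which separates two symmetry conditions on the weight.

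\section{Intertwinings}
\label{sect:intert}

Let $V$ be a smooth function on $\R^d$ with $e^{-V}$ integrable, and let $\mu$ be the probability measure with density proportional to $e^{-V}$. We write $\la \cdot , \cdot \ra$ and $\Vert \cdot \Vert$ for the scalar product and the norm of $L^2(\mu)$, both for functions and for vector fields. A \emph{test} function or field is one which is smooth and compactly supported. The formal adjoints of $\partial_i$ and $\nabla$ with respect to $\mu$ are
$$
\partial_i^* := -\partial_i + \partial_i V \quad \mbox{ and } \quad \delta F := \sum_i \partial_i^* F_i ,
$$
so that $L = -\delta \nabla$. The operator $L$ is essentially self-adjoint on test functions. In other words its closure, still denoted $L$, is self-adjoint, and the test functions are dense in its domain $\D(L)$ for the graph norm. This standard fact \cite{BGL}, reproved at the end of the section, is what defines $P_t := e^{tL}$.

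Let $\cL$ denote $L$ acting on each entry of a vector or of a matrix, and set
$$
H := -\cL + \nabla\nabla V .
$$
This operator is symmetric on test fields. We need two more of its properties.

\begin{lemme}
\label{lem:fact}
For every smooth function $\phi$ and every test field $\Phi$,
$$
H \nabla \phi = - \nabla L \phi \quad \mbox{ and } \quad \la \Phi , H \Phi \ra \geq \Vert \delta \Phi \Vert^2 .
$$
\end{lemme}

\begin{proof}
Since $\partial_i \partial_j^* = \partial_j^* \partial_i + \partial_i\partial_j V$, every smooth field $F$ satisfies
$$
(HF)_i = \partial_i \, \delta F + \sum_j \partial_j^* \, (\partial_j F_i - \partial_i F_j).
$$
The sum vanishes for $F = \nabla \phi$, whence the first claim. Taking $F = \Phi$ and integrating against $\Phi$ gives $\la \Phi , H\Phi \ra = \Vert \delta \Phi \Vert^2 + \sum_{i<j} \Vert \partial_j \Phi_i - \partial_i \Phi_j \Vert^2$.
\end{proof}

In particular $H$ is non-negative, and we keep the same letter for its Friedrichs extension \cite[Theorem X.23]{RS}. This is a non-negative self-adjoint extension, and each element of its domain $\D(H)$ is the limit in $L^2(\mu)$ of a sequence of test fields which is Cauchy for the seminorm $\la \Phi , H \Phi \ra^{1/2}$. We set $Q_t := e^{-tH}$.

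Now let $A$ be a smooth field of invertible $d \times d$ matrices and let $S := (AA^T)^{-1}$. The space $L^2(S,\mu)$ is that of the fields $F$ for which $F^T S F = \vert A^{-1} F \vert^2$ is $\mu$-integrable. The Schr\"odinger operator of \cite{ABJ} is given on test fields by
$$
\cL_A^{M_A} F := - A \, H (A^{-1} F) = \cL F + 2 \sum_k A \, (\partial_k A^{-1}) \, \partial_k F - M_A \, F ,
$$
where $M_A := A \, \nabla\nabla V \, A^{-1} - A \, \cL A^{-1}$. Multiplication by $A$ is unitary from $L^2(\mu)$ onto $L^2(S,\mu)$, and it maps the test fields onto themselves. Hence $-AHA^{-1}$, with domain $A \, \D(H)$, is a self-adjoint extension of $\cL_A^{M_A}$, and it generates
\begin{equation}
\label{eq:conj}
Q_{t,A}^{M_A} := A \, Q_t \, A^{-1}.
\end{equation}
This is the semigroup of \cite{ABJ}, which is defined there by means of the unique self-adjoint extension of $\cL_A^{M_A}$ (see also Proposition \ref{prop:esa} below).

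We can now prove the intertwining. The gradient of $P_t f$ is taken in the sense of distributions, and of course it agrees with the usual gradient of the smooth version of $P_t f$.

\begin{theo}
\label{theo:intert}
Let $A$ be any smooth field of invertible matrices. Then for every test function $f$ and every $t \geq 0$,
$$
A \, \nabla P_t f = Q_{t,A}^{M_A} (A \, \nabla f) .
$$
\end{theo}

\begin{proof}
By \eqref{eq:conj} we have to show that $\nabla P_t f = Q_t \nabla f$, that is,
\begin{equation}
\label{eq:weak}
\la P_t f , \delta \Phi \ra = \la Q_t \nabla f , \Phi \ra
\end{equation}
for every test field $\Phi$. Fix $\lambda >0$ and set $G := (\lambda + H)^{-1} \Phi \in \D(H)$. Let $(G_n)$ be test fields approximating $G$ as in the definition of the Friedrichs extension. By the inequality of Lemma \ref{lem:fact}, the functions $\delta G_n$ converge in $L^2(\mu)$. Their limit $w$ satisfies $\la \psi , w \ra = \la \nabla \psi , G \ra$ for every test function $\psi$. Taking $\psi = (\lambda - L) \phi$ with $\phi$ a test function, the identity of Lemma \ref{lem:fact} gives
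$$
\la (\lambda - L) \phi , w \ra = \la (\lambda + H) \nabla \phi , G \ra = \la \nabla \phi , \Phi \ra = \la \phi , \delta \Phi \ra .
$$
The first and last terms are continuous in $\phi$ for the graph norm of $L$, so they agree on all of $\D(L)$. The choice $\phi = (\lambda - L)^{-1} f$ then yields
\begin{equation}
\label{eq:res}
\la (\lambda - L)^{-1} f , \delta \Phi \ra = \la f , w \ra = \la \nabla f , G \ra = \la (\lambda + H)^{-1} \nabla f , \Phi \ra .
\end{equation}
Thus the two sides of \eqref{eq:weak}, which are bounded continuous functions of $t$, have the same Laplace transform at every $\lambda >0$. They are therefore equal.
\end{proof}

For completeness, we end this section by checking that each of the semigroups comes from a unique self-adjoint extension, a point for which \cite{ABJ} relies on the literature. The argument is the classical one, cf. \cite{strichartz}, and it does not depend on Theorem \ref{theo:intert}. Only the scalar case was used in the proof above. Here and below, $\chi_n := \chi_1 (\cdot /n)$, where $\chi_1$ is a $[0,1]$-valued test function equal to $1$ near the origin. Thus $\chi_n \to 1$ pointwise and $\nabla \chi_n \to 0$ uniformly.

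\begin{prop}
\label{prop:esa}
The operators $L$, $H$ and $\cL_A^{M_A}$ are essentially self-adjoint on test functions, respectively on test fields.
\end{prop}

\begin{proof}
By unitary equivalence we need only consider $T = -L$ and $T=H$. Both are non-negative, so it suffices to show that the image of the test functions or fields under $1+T$ is dense \cite[Theorem X.26]{RS}. If $F \in L^2(\mu)$ is orthogonal to this image, then $TF = -F$ in the sense of distributions, and $F$ is smooth by interior elliptic regularity. From the identity
\begin{equation}
\label{eq:ims}
\sum_k \vert \partial_k (\chi_n F) \vert^2 = \sum_k \partial_k (\chi_n^2 F)^T \, \partial_k F + \vert \nabla \chi_n \vert^2 \, \vert F \vert^2
\end{equation}
we get
$$
0 \leq \la \chi_n F , T (\chi_n F) \ra = - \Vert \chi_n F \Vert^2 + \int_{\R^d} \vert \nabla \chi_n \vert^2 \, \vert F \vert^2 \, d\mu .
$$
Letting $n \to \infty$ shows that $F=0$.
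\end{proof}

\section{Generalized Brascamp-Lieb inequalities and spectral gap}
\label{sect:BL}

The inequality of Brascamp and Lieb \cite{BL} bounds the variance $\Var_\mu (f)$ by the energy of $f$ in the metric $(\nabla\nabla V)^{-1}$. In \cite[Theorem 3.1]{ABJ} the Hessian is replaced by
$$
K_A := A^{-1} M_A A = \nabla\nabla V - (\cL A^{-1}) \, A .
$$
At this stage a condition on the weight is needed, namely
\begin{equation}
\label{eq:sym}
(A^{-1})^T \, \partial_k A^{-1} \ \mbox{ is symmetric for every } k .
\end{equation}
It holds for instance when $A$ is diagonal. In \cite{ABJ} this condition is treated as equivalent to the symmetry of $K_A$. We shall see in Section \ref{sect:ex} that it is stronger, and that the inequality may fail under the weaker one. The proof below is a streamlined form of the second proof in \cite{ABJ}, in which the Poisson equation is replaced by a density argument as in \cite{CFM}.

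\begin{theo}
\label{theo:BL}
Assume \eqref{eq:sym}. Then $K_A$ is symmetric. If it is also positive definite, then for every test function $f$,
\begin{equation}
\label{eq:BL}
\Var_\mu (f) \leq \int_{\R^d} (\nabla f)^T \, K_A^{-1} \, \nabla f \, d\mu .
\end{equation}
In particular, if $K_A \geq \rho \, I$ for a constant $\rho >0$, then the spectral gap of $-L$ is at least $\rho$.
\end{theo}

\begin{proof}
By \eqref{eq:sym} the matrices $C_k := (\partial_k A^{-1}) A$ are symmetric. Hence so is the matrix $(\cL A^{-1}) A = \sum_k (C_k^2 - \partial_k^* C_k)$, and so is $K_A$. For a test field $\Phi$, integration by parts gives $2 \la \partial_k \Phi , C_k \Phi \ra = \la \Phi , (\partial_k^* C_k) \Phi \ra$, and therefore
$$
\la \Phi , H \Phi \ra = \sum_k \Vert \partial_k \Phi - C_k \Phi \Vert^2 + \la \Phi , K_A \Phi \ra .
$$
Taking $\Phi = \nabla \phi$ with $\phi$ a test function, we get $\la \nabla \phi , K_A \nabla \phi \ra \leq \Vert L\phi \Vert^2$ by Lemma \ref{lem:fact}. By the Cauchy-Schwarz inequality,
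$$
\la f , L \phi \ra^2 = \la \nabla f , \nabla \phi \ra^2 \leq \la \nabla f , K_A^{-1} \nabla f \ra \, \Vert L \phi \Vert^2 .
$$
The orthogonal complement of the functions $L\phi$ is the kernel of $L$. It consists of the constants, since $\Vert \nabla u \Vert^2 = - \la u , Lu \ra$ on $\D(L)$ and $\mu(L\phi) = 0$. We may thus let $L \phi$ tend to $f - \mu(f)$ in $L^2(\mu)$, which gives \eqref{eq:BL}.
\end{proof}

\section{Asymmetric Brascamp-Lieb inequalities}
\label{sect:asym}

We now take $A = a \, I$ with $a$ smooth and positive. The corresponding matrix $M_a = \nabla\nabla V - (a \, L a^{-1}) \, I$ is symmetric, and we denote its smallest eigenvalue by $\rho_a$. For $a = 1$ the covariance estimate below is due to Menz and Otto \cite{MO} in dimension one, and to Carlen, Cordero-Erausquin and Lieb \cite{CCL} in general. The weighted form is \cite[Theorem 4.1]{ABJ}, where it is derived from a Feynman-Kac formula under a non-explosion criterion. A maximum principle for the resolvent makes both unnecessary.

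\begin{theo}
\label{theo:asym}
Assume that $\rho_a >0$ everywhere. Then for all test functions $f$ and $g$,
$$
\vert \Cov_\mu (f,g) \vert \leq \left\Vert \frac{a \, \vert \nabla g \vert}{\rho_a} \right\Vert_\infty \int_{\R^d} \frac{\vert \nabla f \vert}{a} \, d\mu .
$$
\end{theo}

\begin{proof}
Let $c$ be the supremum norm in the statement. It is finite, and we may assume that it is positive. The operator $L_a := L + 2a \, (\nabla a^{-1})^T \nabla$ is symmetric with respect to $\mu_a := a^{-2} \mu$, and we write $\cL_a$ for its entrywise action. For $\lambda >0$, the function $u := (\lambda - L)^{-1} g$ is smooth by elliptic regularity, and $\nabla u \in L^2(\mu)$ by \eqref{eq:res}. So $G := a \nabla u$ belongs to $L^2(\mu_a)$, and by Lemma \ref{lem:fact} it solves
$$
\cL_a G = (\lambda + M_a) \, G - a \, \nabla g .
$$
On the open set $\{ G \neq 0 \}$, the convexity of the norm gives
$$
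L_a \vert G \vert \geq \frac{G^T \cL_a G}{\vert G \vert} \geq \lambda \, \vert G \vert + \rho_a \, (\vert G \vert - c).
$$
Let $v := (\vert G \vert - c)_+ \in L^2(\mu_a)$, so that $L_a \vert G \vert \geq \lambda v$ wherever $v>0$. The function $\chi_n^2 v$ is Lipschitz, with compact support in $\{ G \neq 0 \}$. Integrating against it and using \eqref{eq:ims} for $v$, we obtain
$$
\lambda \int_{\R^d} \chi_n^2 \, v^2 \, d\mu_a \leq - \int_{\R^d} \nabla (\chi_n^2 v)^T \, \nabla v \, d\mu_a \leq \int_{\R^d} \vert \nabla \chi_n \vert^2 \, v^2 \, d\mu_a .
$$
Letting $n \to \infty$ gives $v = 0$, that is, $\vert \nabla u \vert \leq c/a$. Consequently
$$
\vert \la f , g - \lambda u \ra \vert = \vert \la \nabla f , \nabla u \ra \vert \leq c \int_{\R^d} \frac{\vert \nabla f \vert}{a} \, d\mu .
$$
As $\lambda \to 0$, the spectral theorem shows that $\lambda u$ tends to the projection of $g$ on the kernel of $L$, which is $\mu(g)$. The result follows.
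\end{proof}

\section{An example}
\label{sect:ex}

Huguet \cite[Section 5]{huguet} pointed out that the symmetry of the operator $\cL_A^{M_A} + M_A$ does not force it to be non-positive. The following Gaussian example shows what this means for the results above. On $\R^2$ take $V(x) = \vert x \vert^2 /2$ and
$$
A^{-1} := e^{\theta J}, \quad \mbox{ where } \quad J := \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix} \quad \mbox{ and } \quad \theta (x) := \int_0^{x_1} e^{s^2/2} \, ds .
$$
Since $L\theta = 0$, we have $\cL A^{-1} = - \vert \nabla \theta \vert^2 A^{-1}$, and therefore
$$
K_A = (1 + e^{x_1^2}) \, I \geq 2 \, I .
$$
So $K_A$ is symmetric and uniformly positive. However $(A^{-1})^T \partial_1 A^{-1} = e^{x_1^2/2} J$ is antisymmetric and non-zero, so that \eqref{eq:sym} fails. The inequality \eqref{eq:BL} fails too. Indeed it would imply $\Var_\mu (f) \leq \frac12 \Vert \nabla f \Vert^2$, whereas for $f = x_1 \chi_n$ both $\Var_\mu (f)$ and $\Vert \nabla f \Vert^2$ tend to $1$.

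Thus the symmetry assumption of \cite[Theorem 3.1]{ABJ} has to be read as \eqref{eq:sym}. This is also the condition which justifies the integration by parts in the uniqueness result \cite[Proposition 2.1]{ABJ}. Theorem \ref{theo:intert}, on the other hand, applies to this weight as to any other, so the intertwining theorem of \cite{ABJ} holds under either reading of its hypothesis.

\end{document}
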